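\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\vp}{\varphi}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\matt}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\begin{center}
{\LARGE On the Stability of the Symmetric $(2p,p)$-Periodic Orbits\\[3pt]
of the Elliptic Sitnikov Problem: A Short Proof}\\
\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cen, Cheng, Huang and Zhang proved that, for small eccentricity $e>0$, the odd $(2p,p)$-periodic solutions of the elliptic Sitnikov problem are hyperbolic and the even ones are elliptic. We give a short, self-contained proof of their theorem. Comparing the position and the velocity of the orbit with solutions of the linearized equation, we find that the trace of the $2\pi$-Poincar\'e matrix is exactly $-2-e\kappa(e)$, where $\kappa$ is a product of visibly positive factors. The even solutions are obtained by changing the sign of $e$. The same formula shows that the odd solutions are hyperbolic, and hence Lyapunov unstable, for every $e\in(0,1)$.
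\end{abstract}

\section{Introduction}

In the elliptic Sitnikov problem $(S_e)$, two equal masses revolve on Keplerian ellipses of eccentricity $e$, and a massless particle travels along the perpendicular to their plane through the barycenter. In the usual units its height satisfies
\begin{equation}\label{se}
\ddot x+F(x,t,e)=0,\qquad F(x,t,e):=\frac{x}{\rho^3},\qquad \rho:=\sqrt{x^2+r^2(t,e)},
\end{equation}
where
\begin{equation}\label{kep}
r(t,e)=\tfrac12(1-e\cos u),\qquad u-e\sin u=t.
\end{equation}
Earlier work bears on the present paper in two ways.

$\bullet$ {\bf Existence of symmetric periodic orbits:} The circular problem $(S_0)$ is integrable, and its period function $T(h)$ has positive derivative with respect to the energy \cite[Theorem C]{BLO}. Llibre and Ortega \cite{LO} continued its even periodic solutions to $e>0$. Ortega \cite{O} obtained odd families which exist for all $e\in[0,1)$.

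$\bullet$ {\bf Linearized stability:} Even families were studied by means of Hill's equations in \cite{GNR,ZCC}. Cen, Cheng, Huang and Zhang \cite{CCHZ} derived a first-order criterion for odd families and proved Theorem \ref{A} below. They also conjectured the sign of the integral in their criterion for further frequencies. To our knowledge that conjecture was settled in \cite{CLZ}, whose text we were unable to consult.

Following \cite{CCHZ}, a solution is called $(m,p)$-periodic if it has period $2m\pi$ and exactly $2p$ zeros in each half-open interval of that length. We take $m=2p$ with $p\in\N$. The orbit of $(S_0)$ of minimal period $4\pi$ carries an odd solution with $\dot x(0)>0$ and an even solution with $x(0)>0$. Their continuations for small $e$, as odd and as even $4p\pi$-periodic solutions of \eqref{se}, are denoted by $\phi_{2p,p}(t,e)$ and $\vp_{2p,p}(t,e)$. Let $\tau_{2p,p}(e)$ and $\ul\tau_{2p,p}(e)$ be the traces of the $4p\pi$-Poincar\'e matrices of the respective linearized equations. A solution is hyperbolic or elliptic according as the modulus of its trace is greater or smaller than $2$.

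\begin{Theorem}[\cite{CCHZ}]\label{A}
Let $p\in\N$ be arbitrary.

{\rm (i)} $\tau'_{2p,p}(0)>0$, and $\phi_{2p,p}(t,e)$ is hyperbolic and Lyapunov unstable for small $e>0$.

{\rm (ii)} $\ul\tau'_{2p,p}(0)<0$, and $\vp_{2p,p}(t,e)$ is elliptic and linearly stable for small $e>0$.
\end{Theorem}

The proof in \cite{CCHZ} differentiates the trace with respect to the potential, expresses the unperturbed Poincar\'e matrix through $T'(h)$, and eliminates the $e$-derivative of the orbit by a differential identity. It then needs the inequality $T'(h)>0$ from \cite{BLO}, a second trace formula from \cite{ZCC} for the even solutions, and the sign of an oscillatory integral.

None of these steps is used here. We apply the linearized operator to the orbit $x$ and to its velocity $\dot x$. Both results have a fixed sign on $(0,\pi)$, and two integrations by parts then give the trace exactly. Since nothing is expanded in $e$, we also get the following global statement, which we have not seen in the literature.

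\begin{Theorem}\label{B}
The family $\phi_{2p,p}(t,e)$ extends smoothly to $e\in[0,1)$, and it is hyperbolic and Lyapunov unstable for every $e\in(0,1)$.
\end{Theorem}

Several ingredients are borrowed. Lemma \ref{hill} is the classical half-period formula for even potentials \cite[Theorem 1.1]{MW}. Negative eccentricities and the shift \eqref{shift} were used, together with such half-period formulas, by Gal\'an, N\'u\~nez and Rivera \cite{GNR}. For $e\ge0$, the existence and uniqueness in Lemma \ref{ex} are due to Ortega \cite{O}, who also derives uniqueness from the linearized equation. Comparing a solution or its derivative with the linearized equation is a standard device of Sturm theory. Our contribution is to combine the two comparisons into formula \eqref{main}. The borrowed facts are reproved below, so that only textbook results on ordinary differential equations are assumed.

The paper is arranged as follows. The two comparisons are made in \S\ref{s2}. In \S\ref{s3} we construct the family of orbits and obtain the trace formula. Theorems \ref{A} and \ref{B} are deduced in \S\ref{s4}.

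\section{Symmetric Solutions and Their Linearization}\label{s2}

\subsection{Quarter-wave solutions}

Formulas \eqref{se}--\eqref{kep} define a smooth equation for all $e\in(-1,1)$, and we allow this whole range. For fixed $e$, the function $F$ is bounded, odd in $x$, and even and $2\pi$-periodic in $t$. In particular, all solutions are global. Kepler's equation gives $\dot u=1/(2r)$, so that
\begin{equation}\label{rr}
r\dot r=\frac e4\sin u,\qquad\text{where } \sin u>0\ \text{ for } t\in(0,\pi).
\end{equation}
It also gives $u(t+\pi,-e)=u(t,e)+\pi$, whence
\begin{equation}\label{shift}
r(t+\pi,-e)=r(t,e).
\end{equation}

We call a solution $x(t)$ of \eqref{se} a \emph{quarter-wave solution} if
\[
x(0)=0,\qquad \dot x>0\ \text{ on }[0,\pi),\qquad \dot x(\pi)=0.
\]
Then $x>0$ on $(0,\pi]$, and uniqueness for the initial value problem yields
\begin{equation}\label{sym}
x(-t)=-x(t),\qquad x(2\pi-t)=x(t),\qquad x(t+2\pi)=-x(t).
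\end{equation}
Thus $x$ is odd and $4\pi$-periodic, with zero set $2\pi\Z$. It is therefore $(2p,p)$-periodic for every $p$.

\subsection{Traces of Hill's equations with even potentials}

The linearization of \eqref{se} along a quarter-wave solution $x$ is
\begin{equation}\label{he}
Lw:=\ddot w+q(t)w=0,\qquad q(t):=F_x(x(t),t,e)=\frac1{\rho^3}-\frac{3x^2}{\rho^5}.
\end{equation}
By \eqref{sym}, $q$ is even and $2\pi$-periodic. Let $N=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the matrix which carries the data $(w,\dot w)^\top$ of solutions from $t=0$ to $t=\pi$, so that $ad-bc=1$. Let $P$ carry them from $t=0$ to $t=2\pi$. We single out the solutions $y$, $z$ of \eqref{he} with
\[
(y(0),\dot y(0))=(0,1),\qquad (z(\pi),\dot z(\pi))=(0,-1).
\]
The second columns of $N$ and $N^{-1}$ show that $\dot y(\pi)=d$ and $\dot z(0)=-a$.

\begin{Lemma}\label{hill}
One has $P=\left(\begin{smallmatrix}d&b\\c&a\end{smallmatrix}\right)N$ and $\tr P=-2-4\dot y(\pi)\dot z(0)$.
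\end{Lemma}

\begin{proof}
Equation \eqref{he} is invariant under $t\mapsto2\pi-t$. Hence, with $R={\rm diag}(1,-1)$, the data are carried from $\pi$ to $2\pi$ by $RN^{-1}R=\left(\begin{smallmatrix}d&b\\c&a\end{smallmatrix}\right)$. It follows that $\tr P=2(ad+bc)=-2+4ad$.
\end{proof}

\subsection{Comparison with the position and the velocity}

The next lemma is the heart of the proof.

\begin{Lemma}\label{key}
Along any quarter-wave solution $x$, the functions $y$ and $z$ are positive on $(0,\pi)$, and
\begin{equation}\label{two}
\dot y(\pi)=\frac{3}{x(\pi)}\int_0^\pi\frac{x^3y}{\rho^5}\dt>0,\qquad
\dot z(0)=\frac{3e}{4\dot x(0)}\int_0^\pi\frac{xz\sin u}{\rho^5}\dt.
\end{equation}
\end{Lemma}

\begin{proof}
From \eqref{se}, its time derivative and \eqref{rr}, we get
\[
Lx=xF_x-F=-\frac{3x^3}{\rho^5},\qquad L\dot x=-F_t=\frac{3xr\dot r}{\rho^5}=\frac{3e}{4}\,\frac{x\sin u}{\rho^5}.
\]
Since $Ly=0$, we have $\frac{\rm d}{{\rm d}t}(\dot yx-y\dot x)=-yLx$, and so
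\[
\dot y(s)x(s)-y(s)\dot x(s)=3\int_0^s\frac{x^3y}{\rho^5}\dt .
\]
If $y$ had a first zero $s$ in $(0,\pi]$, the left side would be nonpositive and the right side positive. Hence $y>0$ on $(0,\pi]$, and $s=\pi$ gives the first formula.

By Sturm's separation theorem, a zero of $z$ in $(0,\pi)$ would force a zero of $y$ between it and $\pi$. As $\dot z(\pi)=-1$, we conclude that $z>0$ on $(0,\pi)$. Finally, since $Lz=0$ and $z(\pi)=\dot x(\pi)=\ddot x(0)=0$,
\[
\int_0^\pi z\,L\dot x\dt=\Big[z\ddot x-\dot z\dot x\Big]_0^\pi=\dot z(0)\dot x(0).
\]
This is the second formula.
\end{proof}

\section{An Exact Formula for the Trace}\label{s3}

\subsection{The family of quarter-wave solutions}

\begin{Lemma}\label{ex}
For each $e\in(-1,1)$ there is exactly one quarter-wave solution $\phi(t,e)$. It is smooth in $(t,e)$.
\end{Lemma}

\begin{proof}
For $\eta>0$, let $X(t,\eta,e)$ solve \eqref{se} with initial data $(0,\eta)$, and let $\theta(\eta,e)\in(0,\infty]$ be the first positive zero of $\dot X$. We have to solve $\theta=\pi$. When $\theta$ is finite, $X(\theta)>0$ and so $\ddot X(\theta)<0$. Hence $\theta$ is continuous with values in $(0,\infty]$, and smooth where it is finite.

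For large $\eta$ we have $\theta\ge\eta/\sup|F|>\pi$. For small $\eta$ we have $\theta<\pi/2$. Indeed, otherwise $0<X\le\eta t$ on $(0,\pi/2]$ by concavity. Since $\max r<1$, this gives $\rho<1$ there for small $\eta$, and we reach the contradiction
\[
0\le\dot X(\pi/2)=\int_0^{\pi/2}(\ddot X+X)\sin t\dt=\int_0^{\pi/2}(1-\rho^{-3})X\sin t\dt<0.
\]
So $\theta=\pi$ has a root $\eta$. At any root, $\partial_\eta X=y$, and Lemma \ref{key} gives $\partial_\eta\theta=-\dot y(\pi)/\ddot X(\pi)>0$. As the level $\pi$ can only be crossed upwards, the root is unique. It is smooth in $e$ by the implicit function theorem.
\end{proof}

\subsection{The trace along the family}

From now on $x=\phi(\cdot,e)$, and we write $P(e)$ for the matrix $P$. Substituting \eqref{two} in Lemma \ref{hill} gives the formula we are after.

\begin{Theorem}\label{C}
For all $e\in(-1,1)$,
\begin{equation}\label{main}
\tr P(e)=-2-e\kappa(e),\qquad
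\kappa(e):=\frac{9}{\dot x(0)\,x(\pi)}\int_0^\pi\frac{x^3y}{\rho^5}\dt\int_0^\pi\frac{xz\sin u}{\rho^5}\dt .
\end{equation}
The function $\kappa$ is smooth and strictly positive.
\end{Theorem}

\begin{proof}
Smoothness comes from Lemma \ref{ex}. Both integrands are positive on $(0,\pi)$ by \eqref{rr} and Lemma \ref{key}, and $\dot x(0)$ and $x(\pi)$ are positive.
\end{proof}

\section{Stability of the Odd and the Even Orbits}\label{s4}

\subsection{Identification of the families}

Put
\[
\vp(t,e):=\phi(t+\pi,-e).
\]
By \eqref{shift} and \eqref{sym}, this is an even $4\pi$-periodic solution of $(S_e)$ with $\vp(0,e)>0$. Its linearization is that of $\phi(\cdot,-e)$ shifted by $\pi$. Its $2\pi$-Poincar\'e matrix is therefore
\begin{equation}\label{conj}
\ul P(e)=N(-e)\,P(-e)\,N(-e)^{-1}.
\end{equation}

We check that $\phi$ and $\vp$ are the families of Theorem \ref{A}. The odd solution of $(S_0)$ with minimal period $4\pi$ and $\dot x(0)>0$ first comes to rest after a quarter of its period. It is thus $\phi(t,0)$, and the even one is $\vp(t,0)$. Their continuations are defined by solving $x(2p\pi)=0$ for $\dot x(0)$, with $x(0)=0$, and $\dot x(2p\pi)=0$ for $x(0)$, with $\dot x(0)=0$, respectively. Both $\phi$ and $\vp$ satisfy the relevant equation. At $e=0$, \eqref{two} gives $a=0$ and $d>0$. Hence $bc=-1$ and, by Lemma \ref{hill} and \eqref{conj},
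\[
P(0)=\matt{-1}{2bd}{0}{-1},\qquad \ul P(0)=\matt{-1}{0}{2cd}{-1}.
\]
The derivatives of the two equations with respect to their unknowns are the entries $(P(0)^p)_{12}=\pm2pbd$ and $(\ul P(0)^p)_{21}=\pm2pcd$, which are nonzero. So the continuations are locally unique, and $\phi_{2p,p}=\phi$, $\vp_{2p,p}=\vp$ for small $e$.

\subsection{Odd periodic orbits}

\begin{proof}[Proof of Theorem \ref{A} {\rm (i)} and Theorem \ref{B}]
Let $T_{2p}$ be the Chebyshev polynomial, $T_{2p}(\cos\alpha)=\cos2p\alpha$. It satisfies $T_{2p}(-1)=1$ and $T_{2p}'(-1)=-4p^2$. Since $\det P=1$, formula \eqref{main} gives
\[
\tau_{2p,p}(e)=\tr P(e)^{2p}=2\,T_{2p}\big(-1-\tfrac12e\kappa(e)\big).
\]
Therefore
\begin{equation}\label{der}
\tau_{2p,p}(0)=2,\qquad \tau'_{2p,p}(0)=4p^2\kappa(0)>0.
\end{equation}
For every $e\in(0,1)$ we have $\tr P(e)<-2$. So $P(e)$ has a real eigenvalue $\lambda<-1$, and $\tau_{2p,p}(e)=\lambda^{2p}+\lambda^{-2p}>2$. Thus $\phi(t,e)$ is hyperbolic. It is Lyapunov unstable by the principle of linearized instability, as it has the Floquet multiplier $\lambda^{2p}>1$.
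\end{proof}

\subsection{Even periodic orbits}

\begin{proof}[Proof of Theorem \ref{A} {\rm (ii)}]
By \eqref{conj}, $\ul\tau_{2p,p}(e)=\tau_{2p,p}(-e)$. Hence \eqref{der} gives $\ul\tau_{2p,p}(0)=2$ and $\ul\tau'_{2p,p}(0)=-4p^2\kappa(0)<0$. For small $e>0$ we then have $|\ul\tau_{2p,p}(e)|<2$, so $\vp(t,e)$ is elliptic and linearly stable.
\end{proof}

\subsection{Concluding remarks}

\begin{Remark}
Formula \eqref{der} agrees with the value found in \cite[\S4.2]{CCHZ}. At $e=0$ one has $z=\dot x/|\ddot x(\pi)|$ and $\theta=T(h)/4$, whence $\dot y(\pi)=\frac14|\ddot x(\pi)|\,\dot x(0)\,T'(h)$. An integration by parts in the second integral of \eqref{main} then gives $4\kappa(0)=T'(h)\int_0^\pi\rho^{-3}\cos t\dt$.
\end{Remark}

\begin{Remark}
For the even family, $\tr\ul P(e)=-2+e\kappa(-e)>-2$ on all of $(0,1)$. So it is linearly stable as long as $e\kappa(-e)<4$, a condition independent of $p$. We do not claim that this holds for all $e$. Nor does the argument decide the frequencies $(2np,p)$ with $n\ge2$: there the quarter period is $n\pi$, and $\sin u$ changes sign on $(0,n\pi)$.
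\end{Remark}

\end{document}
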